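\documentclass[twoside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\emb}{\hookrightarrow_{G}}

\title{A Short Proof of the Embedding Theorem for\\ Finite Dimensional Simple Graded Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be finite dimensional $G$-simple algebras over an algebraically closed field $\KK$. For $G$ abelian and $\chr\KK=0$, David proved that $A$ embeds in $B$ as a graded algebra exactly when it satisfies every graded identity of $B$. We give a short proof, which works for every group and in every characteristic. We also recover his numerical criterion for an embedding and, in characteristic zero, his theorem for $G$-semisimple $A$ and arbitrary $B$, again for every group.
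\end{abstract}

\section{Introduction}

Let $A=\bigoplus_{g\in G}A_g$ be an associative algebra graded by a group $G$. Write $Id_G(A)$ for the ideal of polynomials in graded noncommuting variables that vanish whenever each variable is replaced by an element of $A$ of the same degree. Over an algebraically closed field, this ideal determines a finite dimensional $G$-simple algebra up to isomorphism. Koshlukov and Zaicev \cite{KZ} proved this for abelian groups, under a restriction on the characteristic, and Aljadeff and Haile \cite{AH} proved it for all groups in characteristic zero. Other proofs and extensions are in \cite{Kar,BD,BY}.

A graded embedding $A\emb B$ forces $Id_G(B)\subseteq Id_G(A)$, and one would like the converse to hold for $G$-simple algebras. Without a grading it follows from the Amitsur--Levitzki theorem, which recovers the size of a matrix algebra from its identities. David \cite{Dav} proved the converse in characteristic zero when $G$ is abelian, and also for arbitrary $G$ when $B$ is a matrix algebra with an elementary grading. In the abelian case he presents both algebras as matrix algebras over twisted group algebras \cite{BSZ}. He then treats three successively more general configurations, using cocycle twists, specially built polynomials and explicit formulas for the embeddings.

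The preprint \cite{dF}, which works with the same presentations, states the result for groups all of whose subgroups are normal. Aljadeff and Karasik \cite[after Theorem 4.10]{AK} point out that it was not known for arbitrary finite groups, and we know of no later proof of that case.

We prove the following form of David's main theorem \cite[Theorem 1]{Dav}.

\begin{thm}\label{thm:main}
Let $G$ be any group, and let $A,B$ be finite dimensional $G$-graded algebras over an algebraically closed field $\KK$.
\begin{enumerate}
\item For $G$-simple $A$ and $B$, we have $Id_G(B)\subseteq Id_G(A)$ if and only if $A\emb B$.
\item For $\chr\KK=0$ and $G$-semisimple $A$, we have $Id_G(B)\subseteq Id_G(A)$ if and only if $A\emb B^N$ for all sufficiently large $N$.
\item If the algebra $A$ in (2) is $G$-simple, then $N=1$ suffices.
\end{enumerate}
\end{thm}

In \cite{Dav} the group is abelian and the characteristic is zero throughout this statement. For (2) and (3) it is also assumed there that $G$ is finite and $B$ has a unit.

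The idea is to look for a module instead of an embedding. Write $B=\End_D(V)$ with $D$ a graded division algebra. It suffices to find a nonzero graded $A$-$D$-bimodule $W$ with $\dim W_g\le\dim V_g$ for all $g$. The inclusion of identities makes $A$ a quotient $R/I$ of an algebra $R$ of $B$-valued functions. We adjoin to $R$ the action of $D$ and the projections onto the spaces $V_g$. A Nakayama argument shows that $I$ generates a proper ideal in the larger algebra, and any simple module of the quotient will serve as $W$. The proof has no cases and no cocycles, and the only specific polynomial in it is the standard one.

Several ingredients are borrowed. The presentation $A=R/I$ is Birkhoff's argument \cite{Bir}, and generic algebras such as $R$ were used for the isomorphism problem in \cite{Kar}. Adjoining the projections is the smash product device of Cohen and Montgomery \cite{CM}. Lemma \ref{lem:nak} is a graded variant of lying over for finite centralizing extensions; see Robson and Small \cite{RS}. David already applies the Amitsur--Levitzki theorem to the diagonal blocks one at a time in \cite[Section 4]{Dav}, and our passage from (1) to (2) and (3) follows the plan of \cite[Section 5]{Dav}.

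Two finite dimensional algebras that embed in each other have the same dimension. So part (1) contains the known isomorphism theorem.

\begin{cor}
Finite dimensional $G$-simple algebras over an algebraically closed field that have the same graded identities are isomorphic as graded algebras.
\end{cor}

Part (1) is proved in Sections \ref{sec:prelim} and \ref{sec:simple}, and parts (2) and (3) in Section \ref{sec:semi}. Section \ref{sec:num}, which is not needed for Theorem \ref{thm:main}, derives David's numerical conditions for an embedding.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ is a group with identity $e$ and $\KK$ is an algebraically closed field. Dimensions are taken over $\KK$. As in \cite{Dav}, embeddings need not preserve the unit.

\subsection{Graded Algebras}

A graded algebra $A$ is \emph{$G$-simple} if $A^2\ne0$ and its only graded ideals are $0$ and $A$. It is \emph{$G$-semisimple} if it is a finite direct sum of $G$-simple algebras.

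A \emph{graded division algebra} is a unital graded algebra $D\neq0$ whose nonzero homogeneous elements are invertible. If $\dim D<\infty$, then $D_e=\KK$. Hence $D=\bigoplus_{h\in H}\KK u_h$ for a finite subgroup $H\le G$ and invertible elements $u_h\in D_h$; that is, $D$ is a twisted group algebra of $H$.

Let $V$ be a finite dimensional graded right $D$-module, so that $V_gD_h\subseteq V_{gh}$. The algebra $\End_D(V)$ acts on the left. It is graded by giving degree $k$ to the maps that send each $V_g$ into $V_{kg}$. We use the graded Wedderburn--Artin theorem \cite[Theorem 2.6]{EK}.

\begin{thm}\label{thm:WA}
Every finite dimensional $G$-simple algebra is isomorphic as a graded algebra to $\End_D(V)$, for a finite dimensional graded division algebra $D$ and a finite dimensional graded right $D$-module $V$. In particular, it has a unit.
\end{thm}

\begin{lem}\label{lem:dim}
Let $W,V$ be finite dimensional graded right $D$-modules with $\dim W_g\le\dim V_g$ for all $g\in G$. Then $\End_D(W)\emb\End_D(V)$.
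\end{lem}

\begin{proof}
Multiplication by $u_h$ maps $W_g$ bijectively onto $W_{gh}$. So if we choose one $g$ in each coset $gH$, and a $\KK$-basis of each of these $W_g$, we obtain a homogeneous $D$-basis of $W$. The same holds for $V$. Hence $V\cong W\oplus W'$ as graded $D$-modules, and we extend endomorphisms of $W$ by zero on $W'$.
\end{proof}

We also use Burnside's theorem: if $W$ is a finite dimensional simple module over a $\KK$-algebra $T$, then $T\to\End_\KK(W)$ is surjective.

\subsection{Graded Identities}

Let $\KK\langle X_G\rangle$ be the free algebra without unit on variables $x_{g,i}$ of degree $g$, where $g\in G$ and $i\in\NN$. The ideal $Id_G(A)$ is the intersection of the kernels of all graded homomorphisms $\KK\langle X_G\rangle\to A$. It is graded and stable under graded endomorphisms of $\KK\langle X_G\rangle$.

The Amitsur--Levitzki theorem \cite{AL} says that the standard polynomial $St_{2m}$ is an ordinary identity of $M_n(\KK)$ if and only if $n\le m$.

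For a set $\Omega$, let $B^\Omega$ be the algebra of all functions $\Omega\to B$. If $B$ is graded and finite dimensional, then $B^\Omega=\bigoplus_g(B_g)^\Omega$ is graded too.

\begin{lem}\label{lem:birk}
Let $A,B$ be finite dimensional unital graded algebras with $Id_G(B)\subseteq Id_G(A)$. Then $A\cong_G R/I$ for some set $\Omega$, some graded subalgebra $R\subseteq B^\Omega$ containing $1$, and some graded ideal $I$ of $R$.
\end{lem}

\begin{proof}
Take a homogeneous basis $a_1,\dots,a_n$ of $A$, with degrees $g_1,\dots,g_n$. Put $\Omega=B_{g_1}\times\dots\times B_{g_n}$, and let $R$ be generated by $1$ and the coordinate functions $\xi_1,\dots,\xi_n\in B^\Omega$. Suppose $f(\xi_1,\dots,\xi_n)=0$. Evaluation at $0\in\Omega$ shows that $f$ has no constant term. So $f$ is a graded identity of $B$, and $f(a_1,\dots,a_n)=0$. Thus $1\mapsto1$, $\xi_i\mapsto a_i$ defines a graded surjection $R\to A$.
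\end{proof}

\section{Embedding One Simple Algebra in Another}\label{sec:simple}

In this section $A$ and $B$ are finite dimensional $G$-simple algebras with $Id_G(B)\subseteq Id_G(A)$. Write $B=\End_D(V)$ by Theorem \ref{thm:WA}, and $A=R/I$ by Lemma \ref{lem:birk}. Put $E=\End_\KK(V)$. We work in $E^\Omega$, which contains $R$, and we identify $E$ with the constant functions.

\subsection{Part 1 - A proper ideal}

Let $p_g\in E$ be the projection onto $V_g$, and let $\rho_h\in E$ be the map $v\mapsto vu_h$. For $r\in R_k$ we have
\begin{equation}\label{eq:rel}
r\rho_h=\rho_hr,\qquad rp_g=p_{kg}r,\qquad \rho_hp_g=p_{gh}\rho_h .
\end{equation}
Let $c_1,\dots,c_n$ be the nonzero operators of the form $\rho_hp_g$, and let $C$ be their span. This is the subalgebra generated by the $\rho_h$ and the $p_g$, and it contains $1$. By \eqref{eq:rel}, the elements of $C$ commute with those of $R_e$, and $CR=RC$, $CI=IC$. Therefore
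\[
T=RC
\]
is a subalgebra of $E^\Omega$, and $IC$ is an ideal of $T$.

\begin{lem}\label{lem:nak}
$IC\ne T$.
\end{lem}

\begin{proof}
Suppose $IC=T$. Let $m\geq 0$ be the least integer such that
\[
rC\subseteq Ic_1+\dots+Ic_m\qquad\text{for some }r\in1+I_e .
\]
It exists because $m=n$, $r=1$ will do. It is positive because $1\in C$ and $0\notin1+I_e$. Write
\[
rc_m=a_1c_1+\dots+a_mc_m,\qquad a_i\in I .
\]

We may assume that $a_m\in I_e$. Indeed, $E^\Omega$ is the direct sum of the blocks $p_yE^\Omega p_x$, and each $c_i$ lies in one block. Left multiplication by $R_k$ moves block $(y,x)$ into block $(ky,x)$. Split the $a_i$ into homogeneous components, and keep only the terms lying in the block of $c_m$. The left side is unchanged, and of $a_m$ only the component of degree $e$ remains.

Now $s=r-a_m$ lies in $1+I_e$, and $sc_m\in\sum_{i<m}Ic_i$. Since $s$ commutes with $C$,
\[
rsC=rCs\subseteq\sum_{i\le m}Ic_is=\sum_{i\le m}Isc_i\subseteq\sum_{i<m}Ic_i .
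\]
As $rs\in1+I_e$, this contradicts the choice of $m$.
\end{proof}

\subsection{Part 2 - The embedding}

\begin{thm}\label{thm:simple}
Let $A,B$ be finite dimensional $G$-simple algebras. If $Id_G(B)\subseteq Id_G(A)$, then $A\emb B$.
\end{thm}

\begin{proof}
The algebra $T/IC$ is nonzero by Lemma \ref{lem:nak}, and it is finite dimensional because $R/I$ and $C$ are. Let $W$ be a simple module over it.

The $p_g$ are orthogonal idempotents with sum $1$, so $W=\bigoplus_gW_g$ with $W_g=p_gW$. By \eqref{eq:rel}, the rule $wu_h=\rho_hw$ makes $W$ a graded right $D$-module, and $R_k$ acts on it by $D$-linear maps of degree $k$. Since $IW=0$, we get a unital graded homomorphism
\[
A=R/I\longrightarrow\End_D(W).
\]
It is injective because $A$ is $G$-simple.

By Lemma \ref{lem:dim}, it remains to show that $\dim W_g\le\dim V_g$ for each $g$. If $V_g=0$, then $p_g=0$ and $W_g=0$. Otherwise put $m=\dim V_g$. The algebra $p_gTp_g$ lies in $p_gE^\Omega p_g\cong M_m(\KK)^\Omega$, so it satisfies $St_{2m}$. By Burnside's theorem $T$ maps onto $\End_\KK(W)$, and hence $p_gTp_g$ maps onto $\End_\KK(W_g)$. Thus $\End_\KK(W_g)$ satisfies $St_{2m}$, and $\dim W_g\le m$.
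\end{proof}

The converse holds because a graded subalgebra inherits all graded identities. This proves Theorem \ref{thm:main}(1).

\section{The Numerical Criterion}\label{sec:num}

Choosing homogeneous bases in Theorem \ref{thm:WA}, we can write two $G$-simple algebras in the notation of \cite{Dav}:
\[
A=\KK^\alpha N_1\otimes M_{\bar s}(\KK),\qquad B=\KK^\beta N_2\otimes M_{\bar t}(\KK).
\]
Here $N_1,N_2\le G$ are finite, and $\bar s=(s_i)$, $\bar t=(t_j)$ are tuples in $G$. The algebra $D_1=\KK^\alpha N_1$ has a basis $v_a$ with $v_av_b=\alpha(a,b)v_{ab}$, and $D_2=\KK^\beta N_2$ has a basis $u_a$ with $u_au_b=\beta(a,b)u_{ab}$. The grading of $A$ is $\deg(v_a\otimes E_{ij})=s_i^{-1}as_j$, and similarly for $B$. Thus $B=\End_{D_2}(V)$, where $V$ has a $D_2$-basis of degrees $t_j^{-1}$, and
\[
\dim V_x=\#\{j\mid t_jx\in N_2\}.
\]

For $g\in G$ put $H_g=N_1\cap gN_2g^{-1}$ and $\gamma_g(h,k)=\alpha(h,k)/\beta(g^{-1}hg,g^{-1}kg)$. Let $d_g$ be the least dimension of a nonzero $\KK^{\gamma_g}H_g$-module. The proof below uses the familiar description of graded bimodules by double cosets (compare \cite{Ost}).

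\begin{thm}\label{thm:num}
The following conditions are equivalent.
\begin{enumerate}
\item $A\emb B$.
\item $Id_G(B)\subseteq Id_G(A)$.
\item There is $g\in G$ such that, for all $x\in G$,
\[
d_g\cdot\#\{i\mid s_ix\in N_1gN_2\}\le\#\{j\mid t_jx\in N_2\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We already know that $(1)\Leftrightarrow(2)$. Condition (1) holds if and only if there is a nonzero graded $A$-$D_2$-bimodule $W$ with $\dim W_x\le\dim V_x$ for all $x$. In one direction use Lemma \ref{lem:dim}; in the other, given an embedding $\varphi$, take $W=\varphi(1)V$.

The matrix units of $A$ identify these bimodules $W$ with the spaces of columns over graded $D_1$-$D_2$-bimodules $M$, where $M_y=E_{11}W_{s_1^{-1}y}$ and $W_x=\bigoplus_iM_{s_ix}$. So (1) says that some $M\neq0$ satisfies
\begin{equation}\label{eq:M}
\sum_i\dim M_{s_ix}\le\dim V_x\qquad\text{for all }x\in G.
\end{equation}

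Fix $g\in G$. In $\Lambda=D_1\otimes D_2^{op}$, let $\Lambda_y$ be the span of the $v_a\otimes u_b$ with $agb=y$. Then $\Lambda_g$ is a subalgebra isomorphic to $\KK^{\gamma_g}H_g$, with basis $v_h\otimes u_{g^{-1}hg}^{-1}$ for $h\in H_g$. For $y=agb\in N_1gN_2$, the right $\Lambda_g$-module $\Lambda_y=(v_a\otimes u_b)\Lambda_g$ is free of rank one.

Suppose $M\ne0$ satisfies \eqref{eq:M}, and choose $g$ with $M_g\ne0$. Then $M_g$ is a $\Lambda_g$-module, so $\dim M_g\ge d_g$. Since $v_a$ and $u_b$ are invertible, $\dim M_y$ is constant on $N_1gN_2$, and (3) follows.

Conversely, let $g$ be as in (3), and let $L$ be a $\Lambda_g$-module of dimension $d_g$. Put $M=\Lambda\otimes_{\Lambda_g}L$, graded by $M_y=\Lambda_y\otimes_{\Lambda_g}L$. Then $\dim M_y$ is $d_g$ on $N_1gN_2$ and $0$ elsewhere, so \eqref{eq:M} holds.
\end{proof}

If $G$ is abelian, then $d=d_g$ does not depend on $g$. With $y=gx^{-1}$, the inequality in (3) becomes
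\[
\#\{j\mid gt_j\in yN_2\}\ge d\cdot\#\{i\mid s_i\in yN_1N_2\}.
\]
This is the condition $g\bar t\succsim_{N_2}\bar d\times\overline{N_1N_2:N_2}\times\tilde s$ of \cite[Section 3.3]{Dav}, with the entries counted coset by coset. For arbitrary $G$ and $N_2=\{e\}$ it becomes $\#\{j\mid gt_j=y\}\ge\#\{i\mid s_i\in N_1y\}$, which is the condition of \cite[Section 4]{Dav}.

Note that $N_1$ need not lie in $N_2$, contrary to the embedding criterion stated in the introduction of \cite{dF}. For $G=\{e,g\}$, the regular representation embeds $\KK G$ in $M_{(e,g)}(\KK)$.

\section{Embedding a Semisimple Algebra in a Finite Dimensional Algebra}\label{sec:semi}

Now let $B$ be any finite dimensional graded algebra. Its graded Jacobson radical $J$ is a nilpotent graded ideal, and
\[
B/J=B^{(1)}\oplus\dots\oplus B^{(m)}
\]
with each $B^{(j)}$ a $G$-simple algebra. See \cite[Chapter 2]{NV}, and \cite[Section 2.2]{BMD} for algebras without unit. We first pass from $B$ to one summand, as in \cite[Section 5]{Dav}.

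\begin{lem}\label{lem:prime}
If $A$ is finite dimensional and $G$-simple, and $Id_G(B)\subseteq Id_G(A)$, then $Id_G(B^{(j)})\subseteq Id_G(A)$ for some $j$.
\end{lem}

\begin{proof}
Since $A$ has a unit, $B$ is not nilpotent, so $m\ge1$. Put $P_j=Id_G(B^{(j)})$, and choose $k$ with $J^k=0$. On $B$, the polynomials in $P_1\cdots P_m$ take values in $J$. Hence $(P_1\cdots P_m)^k\subseteq Id_G(B)\subseteq Id_G(A)$.

Fix a graded surjection $\pi:\KK\langle X_G\rangle\to A$. Each $\pi(P_j)$ is $0$ or $A$, and $(\pi(P_1)\cdots\pi(P_m))^k=0$. So $\pi(P_j)=0$ for some $j$. Every graded homomorphism $\KK\langle X_G\rangle\to A$ has the form $\pi\psi$ for a graded endomorphism $\psi$, and $\psi(P_j)\subseteq P_j$. Thus $P_j\subseteq Id_G(A)$.
\end{proof}

To return to $B$ we need a graded Wedderburn--Malcev theorem (compare \cite{SV}). We deduce it from the classical one: if $J$ is a nilpotent ideal of a finite dimensional $\KK$-algebra $B'$ and $B'/J$ is semisimple, then $B'\to B'/J$ has a section that is an algebra homomorphism.

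\begin{lem}\label{lem:lift}
Let $A$ be a graded algebra that is semisimple as an ungraded algebra, and let $J$ be any nilpotent graded ideal of $B$. Then every graded embedding $\varphi:A\to B/J$ lifts to a graded embedding $A\to B$.
\end{lem}

\begin{proof}
Lifting successively to $B/J^2,B/J^4,\dots$, we may assume that $J^2=0$. The classical theorem, applied to the preimage of $\varphi(A)$, gives a homomorphism $\sigma:A\to B$ lifting $\varphi$. For $a\in A_g$ write $\sigma(a)=\sigma_0(a)+\tau(a)$, where $\sigma_0(a)$ is the component of degree $g$. Then $\tau(a)\in J$, because $\varphi$ is graded. For $b\in A_h$ we therefore have
\[
\sigma(ab)=\sigma_0(a)\sigma_0(b)+\sigma_0(a)\tau(b)+\tau(a)\sigma_0(b).
\]
The last two terms have no component of degree $gh$, so $\sigma_0(ab)=\sigma_0(a)\sigma_0(b)$. The linear extension of $\sigma_0$ is a graded homomorphism lifting $\varphi$, and hence it is injective.
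\end{proof}

The next theorem is parts (2) and (3) of Theorem \ref{thm:main}.

\begin{thm}\label{thm:semi}
Suppose $\chr\KK=0$. Let $A$ be a direct sum of $n\geq1$ finite dimensional $G$-simple algebras, let $B$ be a finite dimensional graded algebra, and let $N\ge n$. Then $Id_G(B)\subseteq Id_G(A)$ if and only if $A\emb B^N$.
\end{thm}

\begin{proof}
An embedding gives $Id_G(B)=Id_G(B^N)\subseteq Id_G(A)$.

Conversely, assume the inclusion, and let $A'$ be one of the $n$ summands. It satisfies the graded identities of $B$, so Lemma \ref{lem:prime} and Theorem \ref{thm:simple} give $A'\emb B^{(j)}\subseteq B/J$ for some $j$. By Theorem \ref{thm:WA}, $A'$ is a matrix algebra over a twisted group algebra of a finite group. Such an algebra is semisimple in characteristic zero, by Maschke's theorem. So Lemma \ref{lem:lift} gives $A'\emb B$. The direct sum of these $n$ embeddings maps $A$ into $B^n\subseteq B^N$.
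\end{proof}

The hypothesis on the characteristic cannot be dropped here.

\begin{example}
Let $\chr\KK=p$, and let $G=\langle g\rangle$ have order $p$. Grade $B=\KK[x]/((x^p-1)^2)$ by $\deg x=g$, and put $\epsilon=x^p-1$. The $G$-simple algebra $A=\KK G$ is the quotient $B/\epsilon B$, so $Id_G(B)\subseteq Id_G(A)$. An element of $B_g$ has the form $(\lambda+\mu\epsilon)x$, and its $p$-th power $\lambda^p(1+\epsilon)$ is never a nonzero idempotent. Hence every graded homomorphism $A\to B$ is zero, and $A$ has no graded embedding in any $B^N$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH} E. Aljadeff and D. Haile, Simple $G$-graded algebras and their polynomial identities, \emph{Trans. Amer. Math. Soc.} 366 (2014), 1749--1771.

\bibitem{AK} E. Aljadeff and Y. Karasik, Semisimple algebras and PI-invariants of finite dimensional algebras, arXiv:2112.10236.

\bibitem{AL} S. A. Amitsur and J. Levitzki, Minimal identities for algebras, \emph{Proc. Amer. Math. Soc.} 1 (1950), 449--463.

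\bibitem{BMD} Yu. Bahturin, D. Martinez Correa and D. Diniz, Finite basis property for finite graded algebras, arXiv:2606.17206.

\bibitem{BSZ} Yu. A. Bahturin, S. K. Sehgal and M. V. Zaicev, Finite-dimensional simple graded algebras, \emph{Sb. Math.} 199 (2008), 965--983.

\bibitem{BY} Yu. Bahturin and F. Yasumura, Graded polynomial identities as identities of universal algebras, arXiv:1810.02185.

\bibitem{BD} A. Bianchi and D. Diniz, Identities and isomorphisms of finite-dimensional graded simple algebras, arXiv:1804.01589.

\bibitem{Bir} G. Birkhoff, On the structure of abstract algebras, \emph{Proc. Cambridge Philos. Soc.} 31 (1935), 433--454.

\bibitem{CM} M. Cohen and S. Montgomery, Group-graded rings, smash products, and group actions, \emph{Trans. Amer. Math. Soc.} 282 (1984), 237--258.

\bibitem{Dav} O. David, Graded embeddings of finite dimensional simple graded algebras, \emph{J. Algebra} 367 (2012), 120--141. Section and theorem numbers refer to arXiv:1112.5492.

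\bibitem{dF} A. de Fran\c{c}a, Graded imbeddings in finite dimensional simple graded algebras, arXiv:2410.13183.

\bibitem{EK} A. Elduque and M. Kochetov, \emph{Gradings on Simple Lie Algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.

\bibitem{Kar} Y. Karasik, $G$-graded central polynomials and $G$-graded Posner's theorem, arXiv:1610.03977.

\bibitem{KZ} P. Koshlukov and M. Zaicev, Identities and isomorphisms of graded simple algebras, \emph{Linear Algebra Appl.} 432 (2010), 3141--3148.

\bibitem{NV} C. N\u{a}st\u{a}sescu and F. Van Oystaeyen, \emph{Methods of Graded Rings}, Lecture Notes in Math. 1836, Springer, 2004.

\bibitem{Ost} V. Ostrik, Module categories over the Drinfeld double of a finite group, \emph{Int. Math. Res. Not.} 2003, no. 27, 1507--1520.

\bibitem{RS} J. C. Robson and L. W. Small, Liberal extensions, \emph{Proc. London Math. Soc.} (3) 42 (1981), 87--103.

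\bibitem{SV} D. \c{S}tefan and F. Van Oystaeyen, The Wedderburn--Malcev theorem for comodule algebras, \emph{Comm. Algebra} 27 (1999), 3569--3581.

\end{thebibliography}

\end{document}
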